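\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}
{\Large Fisher information versus Wehrl entropy in Jaynes--Cummings dynamics:
the limiting curve and an optimal bound for finite-level atoms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent\textbf{Abstract}:
Abdel-Khalek, Plastino and Obada found numerically that the Fisher information and the Wehrl entropy of the field grow together in the Buck--Sukumar model. We prove that, uniformly in time, the two quantifiers follow an explicit strictly increasing curve, with error $O(1/\alpha)$ in the field amplitude $\alpha$. We then show that growth is forced for every Hamiltonian. If an $r$-level atom and a field mode share a pure state of Wehrl entropy $S$, the least possible value of the Fisher measure, taken in its most informative quadratures, is
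\[
\bigl(1+O(1/r)\bigr)\Bigl(2+8\sqrt3\;r\,e^{\,S-1-2\pi r/\sqrt3}\Bigr),
\]
uniformly in $S$. This follows from a rank-dependent Cram\'er--Rao inequality whose constant is set by the hexagonal lattice.
\end{quote}

\section{Introduction}

The Jaynes--Cummings model (JCM) \cite{JC} is the basic description of an atom exchanging energy with a quantized mode. In the intensity-dependent version of Buck and Sukumar \cite{BS} the Rabi frequencies are integers, so the motion is periodic. In both models a strong coherent field splits into two counter-rotating packets \cite{split}.

Such effects are conveniently followed through the Husimi function $Q$. Its entropy, the Wehrl entropy $S_W$ \cite{Wehrl}, measures delocalization in phase space, and was studied for the JCM in \cite{Orl}. The Fisher information of $Q$ measures its gradients. Its unweighted form $J$ equals $4$ on pure states and is at most $4$ in general \cite{Carlen}. The variance-weighted form $I_F$ \cite{PPF} was applied to the Buck--Sukumar model in \cite{APO}. The main finding there, numerical and for $\alpha=1,2,3$, is that $I_F$ increases with $S_W$, although the two are usually expected to move oppositely. That work also interprets the saturation of $S_W$, and a small Cram\'er--Rao product, as the onset of classical behavior.

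The general relations that we know of do not explain this growth. The Cram\'er--Rao bound gives $I_F\ge2$, and the isoperimetric inequality used by Tang et al.\ \cite{Tang} gives $Je^{S_W}\ge4\pi e$. Thermal states of arbitrarily large entropy saturate both. Recent bounds for Gaussian mixtures \cite{BD} concern discrete mixing distributions, and so do not cover nonclassical fields. The rank of a state can be read from the derivatives of $Q$ \cite{VHC}, but we know of no bound on the Fisher information of $Q$ in terms of rank, apart from the pure case.

The present work has two results. Theorem~\ref{th1} proves the joint growth in the strong-field limit, gives the curve in closed form, and covers general couplings. It also corrects the classical-limit interpretation. Theorem~\ref{th2} drops the model altogether. It shows that the finite dimension of the atom forces exponential growth of the Fisher measure with $S_W$. It determines the whole lower boundary of the Fisher--Wehrl region up to a factor $1+O(1/r)$.

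Several tools are borrowed. Theorem~\ref{th1} uses the packet picture of \cite{split} and classical facts about Gaussian noise \cite{heat,GSV}. Theorem~\ref{th2} starts from the weight-enumerator inequality for quantum codes \cite{SL}. Burchards \cite{Bur} gave its continuous-variable form and combined it with the Cohn--Elkies method \cite{CE}. A related argument gives the clear-area bounds of radar theory \cite{radar}. We use the optimal planar Cohn--Elkies function constructed in \cite{OAI}. Related functions were recently applied to the fourth moment of a single lowest-Landau-level wave function \cite{Abr}. What is new here is the sharp dependence on rank, and the passage from quadratic Fourier bounds to the Fisher information of arbitrary normalizable states.

Section 2 collects the model and the definitions. Section 3 contains the results and their proofs, and Section 4 the conclusions. Throughout, $C$ and the constants in $O(\cdot)$ are absolute, and $C$ may change from line to line.

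\section{Preliminary materials}

\subsection{The model}

At resonance, in the interaction picture, the Hamiltonian is
\[
H_I=\lambda\sum_{n\ge0}\Omega_n\bigl(|e,n\rangle\langle g,n+1|+|g,n+1\rangle\langle e,n|\bigr),
\]
with real $\Omega_n$. The Buck--Sukumar model has $\Omega_n=n+1$, and the JCM has $\Omega_n=\sqrt{n+1}$. As in \cite{APO}, the initial state is $|e\rangle|\alpha\rangle$ and $T=\lambda t$. We take $\alpha\ge1$. With $\hat n=a^\dagger a$ and $E=\sum_n|n+1\rangle\langle n|$, the state at time $T$ is
\begin{equation}\label{state}
\Psi=|e\rangle\cos(T\Omega_{\hat n})|\alpha\rangle-i|g\rangle E\sin(T\Omega_{\hat n})|\alpha\rangle .
\end{equation}

Let $\E$ denote the average over a Poisson variable $n$ of mean $\alpha^2$. It satisfies
\begin{equation}\label{poisson}
\E[n\,\varphi_{n-1}]=\alpha^2\,\E\varphi_n,\qquad
\E\frac{\varphi_{n+1}}{n+1}\le\frac{\E\varphi_n}{\alpha^2}\qquad(\varphi\ge0).
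\end{equation}
For any real $\vartheta,\tau$, define $h_n$ and the error parameter $\mathcal E$ by
\[
T\Omega_n=\vartheta+\tau n+h_n,\qquad
\mathcal E^2=\alpha^{-2}+\E h_n^2+\alpha^2\,\E(h_{n+1}-h_n)^2 .
\]
In the Buck--Sukumar model we take $\vartheta=\tau=T$, so that $\mathcal E=1/\alpha$ at \emph{all} times. In the JCM we take $\tau=T/(2\alpha)$ and $h_n=-T(\sqrt{n+1}-\alpha)^2/(2\alpha)$. Then $\mathcal E\le C(1+|T|)/\alpha$, by \eqref{poisson} and the bound $\E(\sqrt{n+k}-\alpha)^4\le C$ for $k=0,1$.

For a field state $\rho$ and $z=x+iy$, put
\[
Q(z)=\pi^{-1}\langle z|\rho|z\rangle,\qquad S_W=-\int Q\ln Q\,d^2z .
\]
One has $Q\le1/\pi$ and $S_W\ge1+\ln\pi$ \cite{Wehrl}. We identify $z$ with the vector $(x,y)$ when convenient. The norm $\|\cdot\|$ of a function is its $L^2$ norm.

\subsection{Fisher information}

All states are assumed to have finite energy. Let $\sigma_1^2,\sigma_2^2$ be the variances of $x,y$ under $Q$, and set
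\[
J_1=\int\frac{(\partial_xQ)^2}{Q},\qquad J_2=\int\frac{(\partial_yQ)^2}{Q},\qquad
J=J_1+J_2,\qquad v=\sigma_1^2+\sigma_2^2 .
\]
The Fisher measure and the Cram\'er--Rao product of \cite{APO} are
\[
I_F=\sigma_1^2J_1+\sigma_2^2J_2,\qquad I_F\Delta^2,
\]
where $\Delta^2$ is the variance of $|z|$ under $Q$.

The value of $I_F$ depends on the quadrature axes. We write $I_F^*$ for its maximum over rotations of the axes. At $45^\circ$ to the principal axes both variances equal $v/2$. Also, an isotropic Gaussian maximizes the entropy at fixed $v$. Hence
\begin{equation}\label{basic}
I_F^*\ge\tfrac12\,vJ,\qquad e^{S_W}\le\pi e\,v .
\end{equation}

We need two standard facts. Both follow from the identity $\pi^{-1}\int D(z)|\phi\rangle\langle\phi|D(z)^\dagger d^2z=1$, valid for every unit vector $\phi$, where $D(z)$ is the displacement operator.

(i) For an atom--field vector $\psi$, define the atom-valued functions
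\[
\psi(z)=\pi^{-1/2}\langle z|\psi\rangle,\qquad
\mathcal D\psi(z)=\pi^{-1/2}\langle z|(a-z)|\psi\rangle .
\]
Since $\langle z|(a-z)=\langle1|D(z)^\dagger$, both have $L^2$ norm $\|\psi\|$. Differentiation gives
\begin{equation}\label{grad}
(\partial_x+i\partial_y)|\psi(z)|^2=2\langle\psi(z),\mathcal D\psi(z)\rangle .
\end{equation}

(ii) Each partial derivative of $Q$ has the form $\pi^{-1}\tr[\rho D(z)KD(z)^\dagger]$. Here $K$ is a fixed Hermitian operator of finite rank, namely an iterated commutator of $|0\rangle\langle0|$ with $a^\dagger-a$ and $i(a^\dagger+a)$. The derivative is therefore bounded and integrable, with bounds independent of $\rho$.

\subsection{A Fourier certificate}

Write $\hat f(k)=\int f(u)e^{-2\pi iu\cdot k}d^2u$. Theorem 1.1 of \cite{OAI}, after multiplication by a constant, states that there is a real radial Schwartz function $f$ on $\mathbb R^2$ with
\begin{equation}\label{CE}
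f(0)=1,\qquad \hat f(0)=\tfrac{\sqrt3}{2},\qquad \hat f\ge0,\qquad f(u)\le0\ \text{ for }|u|\ge1 .
\end{equation}
Its radial profile satisfies
\begin{equation}\label{slope}
f(1)=0,\qquad f'(1)=-\tfrac13 .
\end{equation}
We recall the argument, also used in \cite{OAI}. Let $\Lambda$ be the hexagonal lattice of minimal distance $1$. Poisson summation gives
\[
\sum_{u\in\Lambda}f(tu)=\frac{2}{\sqrt3\,t^2}\sum_{k\in\Lambda^*}\hat f(k/t).
\]
At $t=1$ the left side is at most $1$ and the right side at least $1$. So all terms other than those at the origins vanish. These zeros are local extrema, except for the six points with $|u|=1$. Differentiating at $t=1$ gives $6f'(1)=-2$.

\section{Results}

\subsection{The Fisher--Wehrl curve}

For $s\ge0$ define
\begin{gather*}
m(s)=\frac{e^{-s^2}}{\sqrt\pi}\int_{-\infty}^\infty\frac{e^{-y^2}\,dy}{\cosh 2sy},\qquad
\mathcal S(s)=1+\ln\pi+2\int_0^s t\,m(t)\,dt,\\
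\mathcal I(s)=1+(1+2s^2)\bigl(1-2s^2m(s)\bigr).
\end{gather*}

\begin{theorem}\label{th1}
(a) Both $\mathcal S$ and $\mathcal I$ are strictly increasing. The entropy $\mathcal S$ rises from $1+\ln\pi$ to $1+\ln2\pi$. Moreover $\mathcal I(0)=2$, and $\mathcal I(s)=2+2s^2+o(1)$ as $s\to\infty$.

(b) Suppose $\mathcal E\le1$ and put $s=\alpha|\sin\tau|$. The field in the state \eqref{state} satisfies
\[
S_W=\mathcal S(s)+O(\mathcal E),\qquad
I_F=\mathcal I(s)\bigl(1+O(\mathcal E)\bigr),\qquad
\Delta^2=\tfrac12+O(\mathcal E).
\]
In the Buck--Sukumar model this holds for all $T$, with $s=\alpha|\sin T|$ and $\mathcal E=1/\alpha$.
\end{theorem}

Thus the monotone relation seen in \cite{APO} becomes exact as $\alpha\to\infty$. The curve has a vertical asymptote at $S_W=1+\ln2\pi$, which accounts for the saturation of the entropy while $I_F$ keeps growing. The JCM follows the same curve for $|T|=o(\alpha)$.

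The theorem also limits the interpretation of these features. In the Buck--Sukumar model, at fixed $T\notin\pi\mathbb Z$,
\[
I_F\Delta^2\sim\alpha^2\sin^2T\qquad(\alpha\to\infty).
\]
So the decrease of this product reported in \cite{APO} for $\alpha\le3$ cannot continue. Nor does saturation of $S_W$ signal a classical field. By \eqref{packets} below, at $T=\pi/2$ the field is asymptotically a pure superposition of two distant coherent states.

\begin{proof}
Assume $\sin\tau\ge0$; otherwise exchange the labels $\pm$. Put
\[
\alpha_\pm=\alpha e^{\pm i\tau}=\alpha\cos\tau\pm is,\qquad c_\pm(z)=\pi^{-1/2}\langle z|\alpha_\pm\rangle .
\]
The comparison density is
\begin{gather*}
Q_0=\tfrac12\bigl(|c_+|^2+|c_-|^2\bigr)=\pi^{-1/2}e^{-(x-\alpha\cos\tau)^2}p_s(y),\\
p_s(y)=\pi^{-1/2}e^{-y^2-s^2}\cosh2sy .
\end{gather*}

\emph{Step 1: the curve.} For $Q_0$ we have $\sigma_1^2=\frac12$, $J_1=2$, $\sigma_2^2=\frac12+s^2$ and
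\[
J_2=-\int p_s(\ln p_s)''=2-4s^2m(s).
\]
Hence $I_F(Q_0)=\mathcal I(s)$. Since $0<m(s)\le e^{-s^2}$, we get $2-4/e\le J_2\le2$ and the stated asymptotics of $\mathcal I$.

For $s>0$, the variable $y/s$ has the law of $X+\sqrt tN$, where $t=1/(2s^2)$, $X$ is a random sign and $N$ is standard normal. Let $\pi_t$ be its density and $j(t)=s^2J_2$ its Fisher information. We use the identities of de Bruijn and McKean \cite{heat}: the entropy of $\pi_t$ has derivative $j/2$, and $j'=-\int\pi_t\,[(\ln\pi_t)'']^2$.

The first identity gives
\[
\frac{d}{ds}S_W(Q_0)=\frac{1-J_2/2}{s}=2s\,m(s)>0,
\]
which is the binary-input formula of \cite{GSV}. Thus $S_W(Q_0)=\mathcal S(s)$. As $s\to\infty$ the two Gaussians separate, and the entropy gains $\ln2$.

The second identity and Jensen's inequality give $j'<-j^2$, because $j=-\int\pi_t(\ln\pi_t)''$ and $\pi_t$ is not Gaussian. Now $\mathcal I=1+(1+t)j$, and $(1+t)j\ge1$ by the Cram\'er--Rao bound. Therefore
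\[
d\mathcal I/dt<j\,[1-(1+t)j]\le0 .
\]
Since $t$ decreases with $s$, part (a) follows.

\emph{Step 2: the two packets.} Using $Ee^{i\tau\hat n}=e^{-i\tau}e^{i\tau\hat n}E$, rewrite \eqref{state} as
\[
\Psi=\tfrac12\sum_\pm e^{\pm i\vartheta}e^{\pm i\tau\hat n}
\bigl(|e\rangle\mp e^{\mp i\tau}|g\rangle E\bigr)e^{\pm ih_{\hat n}}|\alpha\rangle .
\]
Replacing $E$ and $e^{\pm ih_{\hat n}}$ by $1$ yields
\begin{equation}\label{packets}
\frac{u_+|\alpha_+\rangle+u_-|\alpha_-\rangle}{\sqrt2},\qquad
u_\pm=e^{\pm i\vartheta}\,\frac{|e\rangle\mp e^{\mp i\tau}|g\rangle}{\sqrt2},
\end{equation}
with $|\langle u_+,u_-\rangle|=s/\alpha$. The error consists of four terms with field parts $e^{\pm i\tau\hat n}\phi$. Here $\phi=\varphi_{\hat n}|\alpha\rangle$ and
\[
\varphi_n=e^{\pm ih_n}-1\qquad\text{or}\qquad\varphi_n=\alpha^{-1}\sqrt n\,e^{\pm ih_{n-1}}-1 .
\]
For such vectors,
\[
\|\phi\|^2=\E|\varphi_n|^2,\qquad \|(a-\alpha)\phi\|^2=\alpha^2\,\E|\varphi_{n+1}-\varphi_n|^2 .
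\]
Both are at most $C\mathcal E^2$. For the first choice of $\varphi$ this is immediate. For the second, apply \eqref{poisson} to
\begin{align*}
|\varphi_n|&\le|n/\alpha^2-1|+\alpha^{-1}\sqrt n\,|h_{n-1}|,\\
\alpha|\varphi_{n+1}-\varphi_n|&\le(n+1)^{-1/2}+\sqrt n\,|h_n-h_{n-1}| .
\end{align*}
It follows that
\begin{equation}\label{weight}
\|(z-\alpha)\phi(z)\|^2=\|(a^\dagger-\alpha)\phi\|^2=\|(a-\alpha)\phi\|^2+\|\phi\|^2\le C\mathcal E^2 .
\end{equation}

Each field component in \eqref{state} has real Fock coefficients up to a common phase. So $Q$, like $Q_0$, is even in $y$, and it suffices to work in the half-plane $H=\{y>0\}$. There $W:=1+|z-\alpha_+|\le1+|z-\alpha_-|$.

Choose a unit vector $u'\perp u_+$ with $|u'-u_-|\le\sqrt2\,s/\alpha$. Define
\[
\Psi_0=\bigl(u_+|\alpha_+\rangle+u'|\alpha_-\rangle\bigr)/\sqrt2,\qquad\Psi_1=\Psi-\Psi_0 .
\]
Then $|\Psi_0(z)|^2=Q_0(z)$ exactly. On $H$ we have $|z-\alpha_-|\ge s$, so $\|(1+|z-\alpha_-|)c_-\|_{L^2(H)}\le Ce^{-s^2/4}$. Also $\mathcal Dc_\pm=(\alpha_\pm-z)c_\pm$. Changing $u_-$ to $u'$ therefore costs at most $C(s/\alpha)e^{-s^2/4}\le C/\alpha$ in the norms below. Together with \eqref{weight} and fact (i), this gives
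\begin{equation}\label{small}
\|W\Psi_1\|_{L^2(H)}+\|\mathcal D\Psi_1\|_{L^2(H)}\le C\mathcal E .
\end{equation}

\emph{Step 3: Fisher information.} The function $(1+t)e^{-t}$ decreases for $t\ge0$. Hence $|z-\alpha_\pm|^2|c_\pm|^2\le W^2|c_+|^2$ on $H$, and so $|\mathcal D\Psi_0|\le\sqrt2\,W|\Psi_0|$ there. The unit vectors $\Psi/|\Psi|$ and $\Psi_0/|\Psi_0|$ differ by at most $2|\Psi_1|/|\Psi_0|$. Thus, almost everywhere on $H$,
\[
\Bigl|\Bigl\langle\frac{\Psi}{|\Psi|},\mathcal D\Psi\Bigr\rangle-
\Bigl\langle\frac{\Psi_0}{|\Psi_0|},\mathcal D\Psi_0\Bigr\rangle\Bigr|
\le|\mathcal D\Psi_1|+2\sqrt2\,W|\Psi_1| .
\]
By \eqref{grad} and \eqref{small}, $\sqrt{J_k(Q)}=\sqrt{J_k(Q_0)}+O(\mathcal E)$ for $k=1,2$.

\emph{Step 4: moments.} Since $\|W\Psi_0\|_{L^2(H)}\le C$, the bound \eqref{small} gives
\begin{equation}\label{mom}
\int_HW^2|Q-Q_0|\le C\mathcal E,\qquad\int_HW^2\bigl(\sqrt Q-\sqrt{Q_0}\bigr)^2\le C\mathcal E^2 .
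\end{equation}
On $H$ we have $|x-\alpha\cos\tau|\le W$ and $y^2\le(1+s^2)W^2$. So both variances agree with those of $Q_0$ up to a factor $1+O(\mathcal E)$. With Step 3, this proves the formula for $I_F$.

Likewise $\bigl||z|-\alpha\bigr|\le W$ gives $\Delta^2(Q)=\Delta^2(Q_0)+O(\mathcal E)$. Finally $\Delta^2(Q_0)=\frac12+O(1/\alpha)$, because $|\alpha+\zeta|=\alpha+\operatorname{Re}\zeta+O(|\zeta|^2/\alpha)$ for all complex $\zeta$.

\emph{Step 5: entropy.} Write
\[
S_W(Q)-S_W(Q_0)=-\int(Q-Q_0)\ln Q_0-\int Q\ln(Q/Q_0).
\]
On $H$, both $|\ln Q_0|$ and $\ln_+(Q/Q_0)$ are at most $CW^2$. So the first integral is $O(\mathcal E)$ by \eqref{mom}. For the second, use
\[
0\le t\ln t-t+1\le C(1+\ln_+t)(\sqrt t-1)^2\qquad(t\ge0)
\]
with $t=Q/Q_0$. By \eqref{mom} the integral is $O(\mathcal E^2)$.
\end{proof}

\subsection{Cram\'er--Rao bound}

Now let an $r$-level atom and the field evolve from a pure state under any Hamiltonian. The field state has rank at most $r$, and every state of rank at most $r$ can be reached by a suitable unitary. Put
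\[
\ell=\frac{2\pi r}{\sqrt3},\qquad L=24\,\ell e^{-\ell},\qquad
\kappa_r=\frac{L}{2\pi e}=\frac{8\sqrt3}{e}\,r\,e^{-2\pi r/\sqrt3}.
\]

\begin{theorem}\label{th2}
There is an absolute constant $C$ such that the following holds for all $r\ge2$.

(a) Every field state of rank at most $r$ satisfies
\begin{equation}\label{CR}
J\ge\frac{4/v+L}{1+C/r},\qquad I_F^*\ge\frac{2+\kappa_re^{S_W}}{1+C/r}.
\end{equation}

(b) For every $S\ge1+\ln\pi$ there is a state of rank at most $r$ with $S_W=S$ and
\[
J\le(1+Ce^{-\ell/2})(4/v+L),\qquad I_F^*\le(1+Ce^{-\ell/2})(2+\kappa_re^{S}).
\]
\end{theorem}

The ordinary Cram\'er--Rao bound is $J\ge4/v$. The new term $L$ does not decay as the state spreads. In particular, a field coupled to a qubit obeys $I_F^*\ge c\,e^{S_W}$ with an absolute $c>0$, whatever the Hamiltonian and the time. Both restrictions are needed. Thermal states, which have infinite rank, have $I_F^*=2$. Squeezed vacua have $I_F=2$ in their principal axes. In both families $S_W$ is unbounded.

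Three consequences are immediate.
\begin{itemize}
\item As $r\to\infty$, the infimum of $J$ over states of rank at most $r$ is asymptotic to $16\sqrt3\,\pi r\,e^{-2\pi r/\sqrt3}$.
\item The complexity $Je^{S_W}/(4\pi e)$, shown in \cite{Tang} to be at least $1$, is also at least $\frac12\kappa_re^{S_W}/(1+C/r)$.
\item Fix a number $I_0>2$. As $S\to\infty$, the least number of atomic levels that permits $I_F^*\le I_0$ at entropy $S$ is $\frac{\sqrt3}{2\pi}(S+\ln S)$, up to a bounded error depending on $I_0$.
\end{itemize}

The proof of (a) starts with a quadratic inequality. Define
\[
\widetilde P(\xi)=\int P(z)\,e^{\xi\bar z-\bar\xi z}\,d^2z .
\]
Let $\delta=r^{-3/2}$, and let $\Pi$ be the Fourier projection onto $|\xi|>\delta$. The frequency $\xi$ has wave number $2|\xi|$, so
\begin{equation}\label{high}
2\delta\,\|\Pi g\|\le\|\Pi\nabla g\| .
\end{equation}

\begin{lemma}\label{gap}
Let $r$ be sufficiently large. If $P$ is the Husimi function of a positive operator $\omega$ of rank at most $r$, then
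\[
\sqrt L\,\|P\|\le(1+C/r)\,\|\Pi\nabla P\| .
\]
\end{lemma}

\begin{proof}
Following \cite{SL,Bur}, let
\[
A(\xi)=|\tr\omega D(\xi)|^2,\qquad B(\xi)=\tr[\omega D(\xi)\omega D(\xi)^\dagger].
\]
Antinormal ordering gives $A=e^{|\xi|^2}|\widetilde P|^2$. The Parseval identity for displacement operators gives $B=\widetilde A/\pi$. The operator $X=\omega^{1/2}D(\xi)\omega^{1/2}$ has rank at most $r$, so $|\tr X|^2\le r\tr X^\dagger X$. This says that $A\le rB$.

Put $R^2=\ell+1$ and $g(\xi)=f(\xi/R)$, so that $\widetilde g(\xi)=R^2\hat f(R\xi/\pi)\ge0$. Then
\[
\int\widetilde gA\le r\int\widetilde gB=\pi r\int gA .
\]
Since $\ell=\pi r/\hat f(0)$, this reads
\begin{equation}\label{LP}
\int\mu(\xi)\,e^{|\xi|^2}|\widetilde P|^2\,d^2\xi\ge0,\qquad
\mu(\xi)=f(\xi/R)-\Bigl(1+\frac1\ell\Bigr)\frac{\hat f(R\xi/\pi)}{\hat f(0)} .
\end{equation}
We bound $\mu$ in three regions.

For $|\xi|\le\delta$, we use $f\le f(0)=1$ and $\hat f(k)=\hat f(0)+O(|k|^2)$. These give $\mu\le-1/\ell+O(r^{-2})$.

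For $|\xi|\ge R$, we have $\mu\le0$ by \eqref{CE}.

For $\delta<|\xi|<R$, put $t=R^2-|\xi|^2$. By \eqref{slope},
\[
\mu\le f(\xi/R)\le\frac{t}{6R^2}+\frac{Ct^2}{R^4}.
\]
If $t\le R^2/2$, use $|\xi|^{-2}\le R^{-2}(1+2t/R^2)$, $e^{|\xi|^2}=e^\ell e^{1-t}$ and $te^{1-t}\le1$. The result is
\[
\frac{\mu\,e^{|\xi|^2}}{|\xi|^2}\le\Bigl(1+\frac Cr\Bigr)\frac{e^\ell}{6\ell^2}.
\]
If $t>R^2/2$, the left side is at most $\delta^{-2}e^{R^2/2}$, which is smaller still for large $r$.

Inserting these bounds in \eqref{LP} gives
\[
\int_{|\xi|\le\delta}|\widetilde P|^2\le\Bigl(1+\frac Cr\Bigr)\frac{e^\ell}{24\ell}\int_{|\xi|>\delta}4|\xi|^2|\widetilde P|^2 .
\]
By Plancherel's theorem, $\|(1-\Pi)P\|^2\le(1+C/r)L^{-1}\|\Pi\nabla P\|^2$. Add the square of \eqref{high}, and note that $\delta^{-2}\le1/(rL)$ for large $r$.
\end{proof}

The lemma controls $\int|\nabla P|^2$, whereas we need $\int|\nabla Q|^2/Q$. We shall apply it in windows so wide that they carry almost no high frequencies, yet so narrow that $Q$ is nearly constant across them.

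\begin{proof}[Proof of Theorem~\ref{th2}(a)]
The second inequality in \eqref{CR} follows from the first and \eqref{basic}. It suffices to prove the first for $r\ge r_0$, with $r_0$ absolute. Indeed, a state of smaller rank also has rank at most $r_0$, and we may enlarge $C$. Below, $p(r)$ denotes any quantity bounded by $Cr^C$.

\emph{Step 1: reduction.} Displace the state so that $Q$ has mean zero, and set $Y=\nabla Q+2zQ/v$. Integration by parts gives
\[
K:=\int|Y|^2/Q=J-4/v\ge0 .
\]
The claim is immediate if $4/v\ge rL$ or $K\ge L$. We may therefore assume
\begin{equation}\label{assume}
1/v\le p(r)e^{-\ell},\qquad J\le p(r)e^{-\ell}.
\end{equation}
It remains to prove that $K\ge(1-C/r)L$.

\emph{Step 2: windows that preserve rank.} Put $\epsilon=e^{-\ell/5}$, $q=1-\epsilon$ and $G(z)=e^{-\epsilon|z|^2}$. For a function $Z$, write $Z_w(z)=Z(w+\sqrt q\,z)$. Noiseless attenuation \cite{att} acts on coherent states by $q^{\hat n/2}|z\rangle=G(z)^{1/2}|\sqrt q\,z\rangle$. Hence
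\[
P^w:=G\,Q_w
\]
is the Husimi function of $q^{\hat n/2}D(w)^\dagger\rho D(w)q^{\hat n/2}$. This operator has rank at most $r$, so Lemma~\ref{gap} applies to $P^w$.

\emph{Step 3: $Q$ is nearly constant across a window.} Let $M(w)=\sup_zG(z)^{1/r}Q_w(z)$. We claim that
\begin{equation}\label{max}
\int M(w)\,d^2w\le1+C/r .
\end{equation}
By Cauchy--Schwarz, $\|\nabla Q\|_{L^1}\le\sqrt J$. Taylor's formula gives, for each $t>0$,
\[
\|\partial_x\partial_yQ\|_{L^1}\le\frac2t\|\partial_yQ\|_{L^1}+\frac t2\|\partial_x^2\partial_yQ\|_{L^1}.
\]
By fact (ii), with $t=J^{1/4}$, this is at most $CJ^{1/4}$. Next, a smooth rapidly decaying function $F$ satisfies $\sup|F|\le\int|\partial_x\partial_yF|$. Therefore
\[
M(w)\le Q(w)+\int\Bigl|\partial_x\partial_y\bigl[G^{1/r}\,(Q_w-Q(w))\bigr]\Bigr|\,d^2z .
\]
Expand the derivative and integrate over $w$, using $\int|Q_w(z)-Q(w)|\,d^2w\le|z|\sqrt J$. With \eqref{assume} we obtain
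\[
\int M\le1+C\bigl(\sqrt{r/\epsilon}\;J^{1/2}+(r/\epsilon)\,J^{1/4}\bigr)\le1+p(r)e^{-\ell/20},
\]
which proves \eqref{max}.

For any $Z$ we have $|Z_w|^2\le M(w)\,G^{-1/r}(|Z|^2/Q)_w$. Cauchy--Schwarz in $w$ and \eqref{max} then give, for any weight $g\geq0$,
\begin{equation}\label{transfer}
\int\|g\,Z_w\|\,d^2w\le\Bigl(1+\frac Cr\Bigr)\,\bigl\|G^{-1/(2r)}g\bigr\|\,\Bigl(\int\frac{|Z|^2}{Q}\Bigr)^{1/2}.
\end{equation}
The weighted norm on the right is at most
\begin{itemize}
\item $(1+C/r)\|G\|$ for $g=G$;
\item $C\epsilon^{-1/2}\|G\|$ for $g=|z|G$;
\item $C\epsilon^{k/2}\|G\|$ for $g=|\nabla^kG|$ with $k\le6$.
\end{itemize}
Here $\nabla^k$ denotes the tensor of all derivatives of order $k$.

\emph{Step 4: the window contributes almost no high frequencies.} Let $N_k(w)=\|\Pi(Q_w\nabla^kG)\|$. By \eqref{high} and the product rule,
\[
2\delta N_k\le\bigl\||\nabla^kG|\,(\nabla Q)_w\bigr\|+N_{k+1}.
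\]
Iterate this for $k=1,\dots,5$, and bound $N_6$ by $\|Q_w\nabla^6G\|$. Then apply \eqref{transfer} with $Z=\nabla Q$ and $Z=Q$, and use \eqref{assume}:
\begin{equation}\label{N1}
\int N_1\,d^2w\le C\Bigl(\sqrt J\sum_{k=1}^5\frac{\epsilon^{k/2}}{\delta^k}+\frac{\epsilon^3}{\delta^5}\Bigr)\|G\|
\le p(r)e^{-3\ell/5}\|G\| .
\end{equation}

\emph{Step 5: averaging.} From the definition of $Y$,
\[
\nabla P^w=\sqrt q\,GY_w-\frac{2\sqrt q}{v}\,(w+\sqrt q\,z)P^w+Q_w\nabla G .
\]
Restrict $w$ to the disk $\mathcal B=\{|w|\le v\delta/r\}$. There \eqref{high} gives
\[
\frac{2|w|}{v}\|\Pi P^w\|\le\frac1r\|\Pi\nabla P^w\| .
\]
Apply $\Pi$ to the formula for $\nabla P^w$, absorb this term, and use Lemma~\ref{gap}. For $w\in\mathcal B$,
\[
\sqrt L\,\|P^w\|\le\Bigl(1+\frac Cr\Bigr)\Bigl(\|GY_w\|+\frac2v\bigl\||z|GQ_w\bigr\|+N_1(w)\Bigr).
\]
Integrating with \eqref{transfer}, \eqref{N1} and \eqref{assume} yields
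\begin{equation}\label{upper}
\sqrt L\int_{\mathcal B}\|P^w\|\,d^2w\le\Bigl(1+\frac Cr\Bigr)\bigl(\sqrt K+p(r)e^{-3\ell/5}\bigr)\|G\| .
\end{equation}
On the other hand, Chebyshev's inequality gives
\[
\int_{\mathcal B}Q_w(z)\,d^2w\ge1-\frac{r^2(v+|z|^2)}{v^2\delta^2}.
\]
Since $\|P^w\|\,\|G\|\ge\int G^2Q_w\,d^2z$, we conclude from \eqref{assume} that
\[
\int_{\mathcal B}\|P^w\|\,d^2w\ge\Bigl(1-r^5\Bigl(\frac1v+\frac1{2\epsilon v^2}\Bigr)\Bigr)\|G\|\ge\Bigl(1-\frac Cr\Bigr)\|G\| .
\]
Insert this in \eqref{upper}. As $\sqrt L\ge e^{-\ell/2}$, the error term is negligible, and $K\ge(1-C/r)L$.
\end{proof}

The result of \cite{OAI} is computer-assisted, and it is needed only for the optimal constants. The proof above uses the signs in \eqref{CE} and $f(1)=0$. Otherwise $f$ enters only through $\ell=\pi r/\hat f(0)$ and $L=8\ell e^{-\ell}/|f'(1)|$. The elementary function $f(u)=(1-|u|^2)e^{-2|u|^2}$ has
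\[
\hat f(k)=\tfrac\pi8\,(2+\pi^2|k|^2)\,e^{-\pi^2|k|^2/2}.
\]
It therefore proves \eqref{CR} with $L=16e^2re^{-4r}$ and $\kappa_r=L/(2\pi e)$, independently of \cite{OAI}.

\subsection{States that attain the bound}

We use the classical theta functions of level $r$. They also describe the hexagonal Gottesman--Kitaev--Preskill code \cite{GKP}.

\begin{proof}[Proof of Theorem~\ref{th2}(b)]
Put $b=\pi/\sqrt\ell$. For $k=1,\dots,r$ define the entire functions
\[
F_k(z)=e^{z^2/2}\sum_{n\equiv k\ (\mathrm{mod}\ r)}e^{i\pi n^2/(2r)}\,e^{-b^2n^2+2ibnz}.
\]
Expand $|F_k|^2$ over pairs $(n+rm,n)$ and set $\nu=n+rm/2$. This gives
\[
e^{-|z|^2}\sum_k|F_k|^2=\sum_{m\in\mathbb Z}e^{-(brm)^2/2+2ibrmx}\sum_{\nu\in\mathbb Z+rm/2}e^{i\pi m\nu-2(y+b\nu)^2}.
\]
Poisson summation in $\nu$ turns the right side into $b^{-1}\sqrt{\pi/2}\;\Theta(z)$, where
\[
\Theta(z)=\sum_{m,n\in\mathbb Z}(-1)^{rmn}e^{-|\gamma|^2/2}e^{2i\gamma\cdot z},\qquad
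\gamma=\sqrt\ell\,\Bigl(\frac{\sqrt3}{2}m,\;n-\frac m2\Bigr).
\]
The vectors $\gamma$ form a hexagonal lattice. Six of them have $|\gamma|^2=\ell$, and at most $6j$ have $|\gamma|^2=j\ell$. Let $\eta=e^{-\ell/2}$, which is less than $0.03$ for $r\ge2$. Then
\[
|\Theta-1|\le\frac{6\eta}{(1-\eta)^2}<\frac15 .
\]

For $0<\epsilon\le1$ and $q=1-\epsilon$, let $Q$ be the probability density proportional to
\[
\Theta(\sqrt q\,z)\,e^{-\epsilon|z|^2}\ \propto\ e^{-|z|^2}\sum_k|F_k(\sqrt q\,z)|^2 .
\]
Each $F_k(\sqrt q\,z)$ is square integrable against $e^{-|z|^2}$. By the Bargmann representation, $Q$ is the Husimi function of a state of rank at most $r$.

The density $Q$ is even, and it equals $(1+O(\eta))\,g_\epsilon$ pointwise, where $g_\epsilon=(\epsilon/\pi)e^{-\epsilon|z|^2}$. Hence the variance in every direction is $(1+O(\eta))/(2\epsilon)$, and
\[
S_W=\ln(\pi e/\epsilon)+O(\eta).
\]
The entropy is continuous in $\epsilon$, and $\epsilon=1$ gives the vacuum. So every value $S\ge1+\ln\pi$ occurs.

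To estimate $J=\int Q|\nabla\ln Q|^2$, write
\[
\nabla\ln Q=-2\epsilon z+\nabla\ln\Theta(\sqrt q\,z).
\]
The square of the first term contributes $4\epsilon(1+O(\eta))$. After an integration by parts, the cross term equals
\[
(1+O(\eta))\,8\epsilon\int\bigl(\Theta(\sqrt q\,z)-1\bigr)\,(1-\epsilon|z|^2)\,g_\epsilon=O(\epsilon\eta).
\]
The square of the second term contributes at most
\[
(1+C\eta)\sum_{\gamma,\gamma'}4\,|\gamma\cdot\gamma'|\;e^{-(|\gamma|^2+|\gamma'|^2)/2}\,e^{-q|\gamma-\gamma'|^2/\epsilon}.
\]
The diagonal part of this sum is $24\ell e^{-\ell}(1+O(\eta))=L(1+O(\eta))$. The rest is at most $CLe^{-q\ell/\epsilon}\le CL\epsilon\le C\eta\epsilon$. Altogether,
\[
J\le(1+C\eta)(4\epsilon+L),\qquad
I_F^*\le(1+C\eta)\Bigl(2+\frac{L}{2\epsilon}\Bigr).
\]
Since $v$ and $e^{S_W}/(\pi e)$ both equal $(1+O(\eta))/\epsilon$, the proof is complete.
\end{proof}

\section{Conclusions}

The joint growth of Fisher information and Wehrl entropy observed in \cite{APO} has two explanations. Within the Buck--Sukumar model, the Husimi function is close to a pair of separating Gaussians. Both quantifiers then increase with the single parameter $\alpha|\sin T|$. The entropy saturates once the packets are resolved, while the Fisher measure and the Cram\'er--Rao product keep growing.

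Beyond the model, a field of finite rank cannot have an arbitrarily flat Husimi function. Its Fisher measure, in suitable quadratures, must therefore grow exponentially with its entropy. The flattest states of large rank are, to leading order, those with a faint hexagonal modulation, and they fix the constant $\kappa_r$.

Two questions are not settled here. Theorem~\ref{th1} controls finite $\alpha$ only up to $O(1/\alpha)$, and we do not claim exact monotonicity there. Theorem~\ref{th2} gives exponential growth for a qubit, but its constant is optimal only as $r\to\infty$. The best constant for $r=2$ remains open.

\end{document}
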